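\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath,enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Exp}{\mathbb E}
\newcommand{\bG}{\mathbf G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ih}{\mathbf i}
\newcommand{\ihb}{{\underline{\mathbf i}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\es}{\emptyset}
\newcommand{\sn}[1]{\|#1\|_*}
\DeclareMathOperator{\cost}{cost}

\title[Tree universality in randomly perturbed graphs]{The threshold for spanning tree universality\\ in randomly perturbed graphs}
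\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krivelevich, Kwan and Sudakov showed that adding $O(n)$ random edges to an $n$-vertex graph of minimum degree at least $\alpha n$ creates any given spanning tree of bounded degree. Joos and Kim found the number of random edges that is needed when the maximum degree $\Delta$ of the tree is polynomial in $n$. We determine this number for every $2\leq \Delta\leq cn/\log n$, up to a factor that depends only on $\alpha\in(0,1/2)$. We also show that the same number of random edges creates all spanning trees of maximum degree at most $\Delta$ simultaneously, which was known for bounded $\Delta$. For $\Delta\leq e^{\sqrt{\log n}}$ the answer is $\Theta_\alpha(n\Delta/\log \Delta)$. In particular, this gives the optimal dependence on $\Delta$ in the bounded degree case.
\end{abstract}
\maketitle

\section{Introduction}

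Large minimum degree and randomness are two classical reasons for a graph to contain a given spanning subgraph. By Dirac's theorem~\cite{Dir52}, an $n$-vertex graph $G$ with $\delta(G)\geq n/2$ has a spanning path. Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS01} proved a far-reaching extension to trees. Let $\cT(n,\Delta)$ be the family of $n$-vertex trees with maximum degree at most $\Delta$, and call a graph \emph{$\cT(n,\Delta)$-universal} if it contains all of them. Their theorem says that for every $\alpha>1/2$ there is $c>0$ such that all large graphs with $\delta(G)\geq\alpha n$ are $\cT(n,cn/\log n)$-universal.

In the binomial random graph $\bG(n,p)$, Krivelevich~\cite{Kri10} showed that some $p=O(\Delta\log n/n)$ suffices for any given $T\in\cT(n,\Delta)$ if $\Delta\geq n^{\Omega(1)}$. For fixed $\Delta$, Montgomery~\cite{Mon19} proved that $\bG(n,C\log n/n)$ is $\cT(n,\Delta)$-universal with high probability for some $C=C(\Delta)$, and Cohen Antonir, Lichev and Zhukovskii~\cite{CLZ26} recently made $C$ independent of $\Delta$.

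The randomly perturbed model of Bohman, Frieze and Martin~\cite{BFM03} combines the two settings. One starts with a graph $G$ with $\delta(G)\geq \alpha n$, where $\alpha>0$ may be small, and asks how large $p$ must be for $G\cup\bG(n,p)$ to contain the desired subgraph. Krivelevich, Kwan and Sudakov~\cite{KKS17} proved that $p=C(\alpha,\Delta)/n$ suffices for a given $T\in \cT(n,\Delta)$ when $\Delta$ is fixed. B\"ottcher, Han, Kohayakawa, Montgomery, Parczyk and Person~\cite{BHKMPP19} strengthened this to universality; see \cite{HHPWWY,MP} for further extensions concerning bounded degree trees.

Trees of large degree were studied by Joos and Kim~\cite{JK20}. For integers $2\leq\Delta<n$, let $k=k(n,\Delta)$ be the positive integer with
\[
n^{1/(k+1)}\leq \Delta<n^{1/k}.
\]
They proved that if $k$ is fixed and $\Delta\leq cn/\log n$, then the probability needed to guarantee a given $T\in\cT(n,\Delta)$ has order $\max\{n^{-k/(k+1)},\Delta^{k+1}n^{-2}\}$. The constants in both of their bounds depend on $k$. Thus these results leave open the order of the threshold when $\Delta$ is unbounded but $\Delta=n^{o(1)}$, and they do not give universality for unbounded $\Delta$.

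We settle both questions. Define
\begin{equation}\label{eq:pstar}
p^*=p^*(n,\Delta):=\frac{\max\big\{n^{-k/(k+1)},\,\Delta^{k+1}n^{-2}\big\}}{\min\{k,\log\Delta\}}.
\end{equation}

\begin{theorem}\label{thm:main}
For every $\alpha>0$ there is $M>0$ with the following property. Let $2\leq \Delta\leq n/(M\log n)$, let $G$ be an $n$-vertex graph with $\delta(G)\geq\alpha n$, and let $R\in\bG(n,Mp^*(n,\Delta))$ be a random graph on $V(G)$. Then, with probability $1-o(1)$, the graph $G\cup R$ contains every $n$-vertex tree of maximum degree at most $\Delta$.
\end{theorem}

We make some comments on the statement.
\begin{itemize}
\item For every $\alpha<1/2$ the probability is optimal in the whole range of $\Delta$, up to a factor depending only on $\alpha$. This holds even if only one tree has to be embedded (Proposition~\ref{prop:sharp}). For $\alpha>1/2$ no random edges are needed, by~\cite{KSS01}. At the boundary value $\alpha=1/2$ we prove optimality only for even $n$ and $k\leq 10\log\Delta$, which includes all $\Delta\geq e^{\sqrt{\log n}}$.
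\item The threshold changes its form at $\Delta=e^{\sqrt{\log n}}$. Above this value it is the expression of Joos and Kim divided by $k$. Below it we have
\[
p^*=\Theta\Big(\frac{\Delta}{n\log\Delta}\Big),
\]
and the lower bound comes from a different obstruction. In particular, the best constant $C(\alpha,\Delta)$ in the theorems of \cite{BHKMPP19,KKS17} is $\Theta_\alpha(\Delta/\log\Delta)$ for $\alpha<1/2$.
\item The bound on $\Delta$ has the right order. If $C$ is large, then $\bG(n,0.9)$ typically misses some tree in $\cT(n,Cn/\log n)$ (see~\cite{JK20,KSS01}). Hence even $p=1/2$ fails for such $\Delta$ when $G$ is a typical outcome of $\bG(n,0.8)$.
\end{itemize}

\section{Outline of the proof}

As in \cite{JK20,KKS17}, we partition $G$ into super-regular pairs and assign each vertex of a rooted tree $T$ to a cluster. An edge of $T$ whose ends are not assigned to the two sides of one pair has to be embedded into $R$. So, with $D:=np^*$, every vertex may have only $O(D)$ such edges. Following Joos and Kim, we obtain the assignment by cutting $T$ into subtrees with very unbalanced bipartitions. Our proof differs from theirs in three places.

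The first is the way we cut $T$. Working upwards from the leaves, every vertex detaches its $\Theta(D)$ largest remaining branches. Each branch that stays is then no larger than $\Theta(D)$ finished components. Together with the AM--GM inequality, this forces almost every vertex to lie in a component that is concentrated on a single level. Detaching branches at three scales also gives enough small components to fill the clusters exactly. No constant in this argument depends on $k$.

The second is the embedding. To obtain universality, we reveal $R$ before we see $T$ and use only four properties of it. We embed all but a small part of $T$ by the method of Friedman and Pippenger~\cite{FP87}. The few vertices of large degree go into a reserved set into which $R$ expands almost perfectly. There the method allows almost every neighbour as the next image, so we can choose these images at random. The idea of running a randomised embedding inside a fixed expander also appears in~\cite{BHKMPP19}.

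The third is the completion when most leaves lie in small stars. We first move these leaves temporarily to the centres of the largest of these stars. This forces the assignment to put many such centres into every cluster, and one application of Hall's theorem in $G\cup R$ then attaches the remaining leaves.

Section~\ref{sec:prelim} contains notation, tools and the lower bound. In Section~\ref{sec:lemmas} we prove two lemmas for the embedding. In Section~\ref{sec:prep} we fix the constants, reveal $R$ and cut the tree, and in Section~\ref{sec:dist} we assign its vertices to clusters. Section~\ref{sec:embed} constructs the embedding and deals with trees that have many leaves in large stars. The other trees are treated in Section~\ref{sec:few}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions}

Logarithms are natural unless a base is shown, and $[m]:=\{1,\dots,m\}$. We write $a=b\pm c$ for $|a-b|\leq c$. In a hierarchy, $a\ll b$ means that $a$ is positive and sufficiently small in terms of $b$. All $o(1)$ terms are uniform in $\Delta$ and $G$. For a real function $f$ and a set $X$, let $f(X):=\sum_{x\in X}f(x)$. We write $\one_X$ for the indicator function of $X$, and $\one_u:=\one_{\{u\}}$. For $\ih=(i,h)\in\N\times[2]$, let $\ihb:=(i,3-h)$.

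In a rooted tree, a \emph{leaf} is a vertex without children, and every vertex counts as its own ancestor and descendant. A subtree $Q$ is rooted at its vertex closest to the root, and the \emph{depth} of a vertex in $Q$ is its distance from the root of $Q$. We write $|Q|$ for the number of vertices of $Q$. A path in a tree is \emph{bare} if all its vertices have degree $2$ in the tree.

A bipartite graph with classes $A,B$ is \emph{$(\epsilon,d)$-regular} if the density between any $A'\sub A$ and $B'\sub B$ with $|A'|\geq\epsilon|A|$ and $|B'|\geq\epsilon|B|$ is $d\pm\epsilon$. It is \emph{$(\epsilon,d)$-super-regular} if, in addition, every vertex is adjacent to a $(d\pm\epsilon)$-fraction of the other class.

Throughout the paper, $k=k(n,\Delta)$ and
\[
\Gamma:=\max\Big\{n^{1/(k+1)},\frac{\Delta^{k+1}}{n}\Big\},\qquad D:=np^*=\frac{\Gamma}{\min\{k,\log\Delta\}}.
\]
Since $\Delta^k<n\leq\Delta^{k+1}$, we have $\Delta^{1-1/(k+1)}\leq\Gamma\leq\Delta$.

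\begin{lemma}\label{lem:D}
If $n$ is large and $2\leq\Delta\leq n/\log n$, then
\begin{enumerate}[label={\rm(D\arabic*)}]
\item\label{D1} $\Delta^{k+1}\leq kDn$,
\item\label{D2} $n^{1/h}\leq hD$ for all $h\geq k+1$, and $\Delta^{1-1/h}\leq hD$ for all $h\in[k]$,
\item\label{D3} $\max\{1,\sqrt\Delta/2\}\leq D\leq\min\{2\Delta,n/\log^2n\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The bound $D\geq\Gamma/k$ gives \ref{D1} and the first part of \ref{D2}. The function $h\mapsto\Delta^{1-1/h}/h$ increases up to $h=\log\Delta$ and decreases afterwards. If $k\leq\log\Delta$, its values on $[k]$ are therefore at most $\Delta^{1-1/k}/k\leq\Gamma/k=D$. Otherwise they are at most $\Delta/(e\log\Delta)\leq\Gamma/\log\Delta=D$. This proves \ref{D2}, and the cases $h=1,2$ give the lower bounds in \ref{D3}. Finally, $D\leq\Gamma/\log 2\leq2\Delta$. Thus $D\leq2\sqrt n$ if $k\geq2$, while $D=\max\{\sqrt n,\Delta^2/n\}$ if $k=1$.
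\end{proof}

\subsection{Probabilistic and combinatorial tools}

The next two inequalities can be found in~\cite[Chapter~2]{JLR00}.

\begin{lemma}[Chernoff's inequality]
If $X$ is binomial or hypergeometric with mean $\lambda$, and $0<\delta\leq1$, then $\Pro[X\leq(1-\delta)\lambda]\leq e^{-\delta^2\lambda/2}$ and $\Pro[X\geq(1+\delta)\lambda]\leq e^{-\delta^2\lambda/3}$. If $X$ is binomial, then also $\Pro[X\geq x]\leq(e\lambda/x)^x$ for all $x>0$.
\end{lemma}

\begin{lemma}[Azuma's inequality]
If $X_0,\dots,X_m$ is a martingale with $|X_j-X_{j-1}|\leq a_j$ for all $j\in[m]$, then $\Pro[X_m\leq X_0-x]\leq\exp\big(-x^2/(2\sum_j a_j^2)\big)$ for all $x>0$.
\end{lemma}

\begin{lemma}[Krivelevich~\cite{Kri10}; see {\cite[Lemma~3.5]{JK20}}]\label{lem:bare}
An $n$-vertex tree with at most $\ell$ vertices of degree $1$ has at least $n/j-2\ell$ disjoint bare paths on $j$ vertices.
\end{lemma}

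We use Hall's theorem in the following form.

\begin{lemma}\label{lem:Hall}
Suppose that a bipartite graph with classes $L,U$ of equal size has no perfect matching, that all degrees in $L$ are at least $\delta_L$, and that all degrees in $U$ are at least $\delta_U$. Then there are $L'\sub L$ and $U'\sub U$ with $|L'|>\delta_L$ and $|U'|>\delta_U$ and with no edge between them.
\end{lemma}
\begin{proof}
Hall's theorem gives non-empty sets $L',U'$ with no edge between them and $|L'|+|U'|>|U|$. A vertex of $L'$ has degree at most $|U|-|U'|<|L'|$, and symmetrically for $U'$.
\end{proof}

\subsection{Results involving $\epsilon$-regularity}

The following partition is due to Krivelevich, Kwan and Sudakov~\cite{KKS17}. We use the form given in~\cite[Lemma~3.10]{JK20}.

\begin{lemma}\label{lem:partition}
Suppose $1/n\ll1/C\ll\epsilon\ll d,1/t\ll\alpha$. Every $n$-vertex graph $G$ with $\delta(G)\geq\alpha n$ has a spanning subgraph $G'$ and a vertex partition $\{V_\ih\}_{\ih\in[r]\times[2]}$ with $r\leq C$ such that, for all $\ih$, the graph $G'[V_\ih,V_\ihb]$ is $(\epsilon,d)$-super-regular and $n/(tr)\leq|V_\ih|\leq tn/r$.
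\end{lemma}

We also need a special case of the blow-up lemma of Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS97}.

\begin{lemma}\label{lem:blowup}
Suppose $1/m\ll\epsilon\ll d$. Let $S_1,\dots,S_5$ be disjoint sets of $m$ vertices in a graph such that every pair $(S_j,S_{j+1})$, with indices modulo $5$, is $(\epsilon,d)$-regular and has minimum degree at least $dm/6$. Then there are $m$ disjoint cycles $v_1\dots v_5$ with $v_j\in S_j$ for all $j\in[5]$.
\end{lemma}

We measure how well a weighted set of vertices inherits regularity by a weighted form of the $4$-cycle count from the theory of quasi-random graphs~\cite{CGW89}. Consider an $(\epsilon,d)$-super-regular graph with classes $A,B$, where $2\epsilon<d\leq1$. For $u\in A$, define $g_u:=\one_{N(u)}-d$ on $B$, and let $\kappa(u,u'):=|B|^{-1}\sum_{z\in B}g_u(z)g_{u'}(z)$. For $\nu\colon A\to\mathbb R$, let
\[
\sn{\nu}^2:=\frac1{|B|^2}\sum_{z,z'\in B}\Big(\sum_{u\in A}\nu(u)g_u(z)g_u(z')\Big)^2=\sum_{u,u'\in A}\nu(u)\nu(u')\kappa(u,u')^2.
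\]
By the first expression, $\sn\nu$ is the Euclidean norm of a linear image of $\nu$. By the second, $\sn{\one_u}\leq1$, and $\sn\nu\leq\sn{\nu'}$ whenever $0\leq\nu\leq\nu'$. For $U\sub B$, we call $u\in A$ \emph{$U$-poor} if it has fewer than $d|U|/2$ neighbours in $U$.

\begin{lemma}\label{lem:norm}
In this setting the following hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item Every $X\sub A$ satisfies $\sn{\one_X}\leq2\sqrt\epsilon|A|$.
\item If $\nu\geq0$ and $\es\neq U\sub B$, then the $U$-poor vertices have total $\nu$-weight at most $\frac{4|B|}{d^2|U|}\sn\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $u\in A$. By regularity, all but at most $2\epsilon|A|$ vertices $u'\in A$ satisfy $|N(u)\cap N(u')|=(d\pm\epsilon)|N(u)|$, and for these $|\kappa(u,u')|\leq2\epsilon$. Hence $\sn{\one_A}^2\leq(2\epsilon+4\epsilon^2)|A|^2$, which gives (i). By the Cauchy--Schwarz inequality,
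\[
\sum_{u\in A}\nu(u)g_u(U)^2=\sum_{z,z'\in U}\sum_{u\in A}\nu(u)g_u(z)g_u(z')\leq|U||B|\sn\nu.
\]
Every $U$-poor vertex $u$ has $g_u(U)^2\geq d^2|U|^2/4$, so (ii) follows.
\end{proof}

\subsection{Sharpness examples}

Case~1 below uses the examples of~\cite[Proposition~3.11]{JK20}, adjusted so that the loss is only linear in $k$. Case~3 is the standard example from~\cite{BFM03}. Case~2 contains the new obstruction.

\begin{proposition}\label{prop:sharp}
For every $0<\alpha<1/2$ there is $c>0$ such that the following holds for all large $n$ and all $2\leq\Delta\leq n/\log n$. There are a complete bipartite $n$-vertex graph $G$ with $\delta(G)\geq\alpha n$ and a tree $T\in\cT(n,\Delta)$ such that $T\not\sub G\cup R$ with probability $1-o(1)$, where $R\in\bG(n,cp^*)$. If $k\leq10\log\Delta$, then we can take $G=K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$.
\end{proposition}
\begin{proof}
Let $\eta:=(1/2-\alpha)/10$ and $c\ll1/\Delta_0\ll\eta$. Every forest with at most $n$ vertices and maximum degree at most $\Delta$ extends to a member of $\cT(n,\Delta)$, so it suffices to find such a forest that does not embed.

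Suppose that a complete $b$-ary tree of height $h$ is embedded into $G\cup R$, using only vertices of degree at most $g$ in $R$. Between any two consecutive levels, at most a $g/b$-fraction of its edges lie outside $G$. Hence
\begin{equation}\label{eq:parity}
\text{at least $(1-hg/b)b^h$ leaves are joined to the root by a path of length $h$ in $G$.}
\end{equation}
The class of $G$ that contains these leaves is determined by the class of the root and the parity of~$h$.

\medskip\noindent\textbf{CASE 1.} $k\leq10\log\Delta$.

Let $G:=K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$. We have $\log n\leq20\log^2\Delta$, $\Gamma\geq\sqrt\Delta$ and $\sqrt\Delta/2\leq D\leq10\Gamma/k$. Thus $k=o(\Gamma)$ and $\log n=o(D)$. By Chernoff's inequality, $\Delta(R)\leq g:=20c\Gamma/k$ with probability $1-o(1)$. Assume that this holds.

Suppose first that $\Gamma=n^{1/(k+1)}$, and let $b:=\lfloor\Gamma\rfloor-1$. The complete $b$-ary tree of height $k+1$ has at most $(b+1)^{k+1}\leq n$ vertices and at least $(1-2/\Gamma)^{k+1}n=(1-o(1))n$ leaves. As $(k+1)g/b\leq80c$, by \eqref{eq:parity} an embedding would put at least $2n/3$ vertices into one class.

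Now suppose that $\Gamma=\Delta^{k+1}/n$. Let $s$ be the least odd integer with $s\geq n/\Delta^k$. Then $\Gamma/\Delta\leq3/s$ and $\Delta/3\leq(n/s)^{1/k}\leq\Delta$. Take $s$ disjoint complete $b$-ary trees of height $k$, where $b:=\lfloor(n/s)^{1/k}\rfloor-1\geq\Delta/4$. Each has at most $n/s$ vertices and at least $(1-6k/\Delta)n/s$ leaves. Moreover,
\[
\frac{6k}\Delta+\frac{kg}b\leq\frac{81c\Gamma}\Delta\leq\frac1{4s}.
\]
In an embedding, at least $(s+1)/2$ roots lie in the same class. By \eqref{eq:parity}, some class then has at least $\frac{s+1}2(1-\frac1{4s})\frac ns\geq\frac n2+\frac n{4s}>\lceil n/2\rceil$ vertices, which is impossible.

\medskip
In the other two cases, let $G$ have classes of sizes $\lceil\alpha n\rceil$ and $n-\lceil\alpha n\rceil$.

\medskip\noindent\textbf{CASE 2.} $k>10\log\Delta$ and $\Delta\geq\Delta_0$.

Let $h:=\lfloor\log_2(\Delta/3)\rfloor$ and $b:=2^h$. The complete $2b$-ary tree of height $h$ and the complete $b$-ary tree of height $h+1$ have the same number $\Lambda:=b^{h+1}$ of leaves. Let $Q$ arise from them by identifying their roots. Then $\Delta(Q)\leq\Delta$ and
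\[
|Q|\leq2(1+\eta)\Lambda\leq\Delta^{2\log\Delta}\leq n^{1/5}.
\]
Our forest consists of $\lfloor n/|Q|\rfloor$ copies of $Q$.

Let $g:=\eta b/(h+1)\geq\eta\Delta/(12\log\Delta)$ and $m:=\lceil\eta n/|Q|\rceil$. Any $m$ vertices of degree more than $g$ meet at least $mg/2$ edges. Since $D\leq\Delta/\log\Delta$, the probability that $R$ has $m$ such vertices is at most
\[
\binom nm\Big(\frac{2ecD}g\Big)^{mg/2}\leq\Big(\frac{e|Q|}\eta\, e^{-g}\Big)^m\leq e^{-m}=o(1).
\]
If it does not, then in any embedding at least $(1-2\eta)n/|Q|$ copies of $Q$ avoid the vertices of degree more than $g$. The two heights have different parities, so by \eqref{eq:parity} each of these copies has at least $(1-\eta)\Lambda$ leaves in \emph{each} class. The smaller class then contains at least $(1/2-2\eta)n>\lceil\alpha n\rceil$ vertices, a contradiction.

\medskip\noindent\textbf{CASE 3.} $\Delta<\Delta_0$.

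A spanning path uses at most $2\lceil\alpha n\rceil$ edges of $G$, and so at least $\eta n$ edges of $R$. The expected number of edges of $R$ is at most $c\Delta_0n$, and Chernoff's inequality completes the proof.
\end{proof}

\section{Embedding lemmas}\label{sec:lemmas}

Let $V$ be a finite set and $\vec R\sub V\times V$. For $X\sub V$, let $N^+(X)$ be the set of all $u$ such that $(v,u)\in\vec R$ for some $v\in X$. Fix $V'\sub V$ and $s\in\N$. For $Y\sub V$ and $c\colon V'\to\N\cup\{0\}$, we call the pair $(Y,c)$ \emph{$s$-good} if
\[
|N^+(X)\cap Y|\geq c(X)\qquad\text{for all $X\sub V'$ with $|X|\leq s$.}
\]
In our application $Y$ is a set of unused vertices, and $c(v)$ is the number of further neighbours that $v$ may ask for. The next lemma is the extension argument of Friedman and Pippenger~\cite{FP87} (see also \cite{FFP88,Hax01}). We include the proof because we need the number of possible extensions.

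\begin{lemma}\label{lem:extend}
Suppose that $(Y,c)$ is $s$-good and that $|N^+(X)\cap Y|>c(X)$ for all $X\sub V'$ with $s<|X|\leq2s$. Then for every $v\in V'$ with $c(v)\geq1$, there are at least $c(v)$ vertices $u\in N^+(v)\cap Y$ such that $(Y\sm\{u\},c-\one_v)$ is $s$-good.
\end{lemma}
\begin{proof}
The function $\partial(X):=|N^+(X)\cap Y|-c(X)$ is submodular, and it is non-negative on subsets of $V'$ of size at most $2s$. Call $X\sub V'\sm\{v\}$ \emph{tight} if $|X|\leq s$ and $\partial(X)=0$. If $X$ and $X'$ are tight, then $\partial(X\cup X')\leq-\partial(X\cap X')\leq0$. This forces $|X\cup X'|\leq s$, so $X\cup X'$ is tight. Hence the union $X_0$ of all tight sets is tight.

Since $\partial(X_0\cup\{v\})\geq0$, at least $c(v)$ vertices $u\in N^+(v)\cap Y$ lie outside $N^+(X_0)$. Passing to $(Y\sm\{u\},c-\one_v)$ for such a vertex does not decrease $\partial(X)$ if $v\in X$ or if $X$ is tight. Every other set $X\sub V'$ of size at most $s$ has $\partial(X)\geq1$, and $\partial(X)$ drops by at most~$1$.
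\end{proof}

The second lemma shows that random choices keep $\sn\cdot$ small.

\begin{lemma}\label{lem:sample}
Let $A$ be a class of an $(\epsilon,d)$-super-regular graph. Suppose that a random process successively chooses $u_1,\dots,u_m\in A$, and that the distribution $\nu_j$ of $u_j$ given the preceding history always satisfies $\sn{\nu_j}\leq\eta$. Let $a_1,\dots,a_m\in[0,a]$ be fixed numbers with sum at most $1$. Then
\[
\Pro\Big[\Big\|\sum_{j\in[m]}a_j\one_{u_j}\Big\|_*>\eta+\epsilon\Big]\leq a/\epsilon^2.
\]
\end{lemma}
\begin{proof}
The functions $\one_{u_j}-\nu_j$ are martingale differences, and $\Exp\sn{\one_{u_j}-\nu_j}^2\leq\Exp\sn{\one_{u_j}}^2\leq1$. By orthogonality, $\Exp\sn{\sum_ja_j(\one_{u_j}-\nu_j)}^2\leq\sum_ja_j^2\leq a$. As $\sn{\sum_ja_j\nu_j}\leq\eta$, the claim follows from Markov's inequality.
\end{proof}

\section{Preparation}\label{sec:prep}

We now begin the proof of Theorem~\ref{thm:main}. Choose constants such that
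\begin{equation}\label{eq:hierarchy}
\frac1n\ll\frac1M\ll\frac1K\ll\frac1{K_0}\ll\gamma\ll\frac1C\ll\epsilon\ll\mu\ll d,\frac1t\ll\alpha.
\end{equation}
Let $G$ and $\Delta$ be as in the theorem and let $V:=V(G)$. Apply Lemma~\ref{lem:partition} to obtain $G'$ and $\{V_\ih\}_{\ih\in I}$, where $I:=[r]\times[2]$. We may assume that all edges of $G'$ lie in the pairs $(V_\ih,V_\ihb)$. From now on $N(v)$ denotes the neighbourhood in $G'$, and both $\sn\cdot$ and poor vertices refer to these pairs. Let
\[
w:=\lceil\mu n/r\rceil,\qquad\text{so that}\qquad |V_\ih|\leq tw/\mu\quad\text{for all $\ih\in I$.}
\]
Lemma~\ref{lem:norm}(ii) and \eqref{eq:hierarchy} give the following.
\begin{enumerate}[label={\rm(G\arabic*)}]
\item\label{G1} If $\nu\colon V_\ih\to[0,\infty)$ satisfies $\sn\nu\leq2\epsilon^{1/3}$, and $U\sub V_\ihb$ has size at least $dw/2$, then the $U$-poor vertices have $\nu$-weight at most $\epsilon^{1/4}$.
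\end{enumerate}
For each $\ih\in I$, fix four disjoint sets $W_\ih,W'_\ih,Z_\ih,Z'_\ih\sub V_\ih$ of size $w$ such that
\begin{enumerate}[label={\rm(G\arabic*)},start=2]
\item\label{G2} every vertex of $V_\ihb$ has $(d\pm2\epsilon)w$ neighbours in each of these four sets.
\end{enumerate}
A random choice works by Chernoff's inequality.

\subsection{The random graph}

Let $q:=Mp^*/2=MD/(2n)$ and $s_1:=\lceil\epsilon/q\rceil$. By \ref{D3},
\begin{equation}\label{eq:q}
q\leq M/\log^2n,\qquad qw\geq M^{3/4}D,\qquad 2s_1\leq4\epsilon/q\leq n/M.
\end{equation}
Let $\vec R$ contain each element of $V\times V$ independently with probability $q$. Forgetting loops and directions gives a binomial random graph with edge probability at most $2q$. So we may assume that $uv\in E(R)$ whenever $(u,v)\in\vec R$ and $u\neq v$.

\begin{lemma}\label{lem:R}
With probability $1-o(1)$ the following hold.
\begin{enumerate}[label={\rm(R\arabic*)}]
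\item\label{R1} If $X,Y\sub V$ and $|X||Y|\geq2n/q$, then $N^+(X)\cap Y\neq\es$.
\item\label{R2} If $X\sub V$ and $s_1<|X|\leq2s_1$, then $|N^+(X)\cap W_\ih|\geq(1-3\epsilon)qw|X|$ for all $\ih\in I$.
\item\label{R3} There is a set $B_0$ of at most $n/(2K)$ vertices such that for all $v\in V\sm B_0$ and $\ih\in I$, the set $J:=N^+(v)\cap W_\ih$ satisfies $|J|=(1\pm\epsilon)qw$ and $\sn{\one_J}\leq\epsilon^{1/3}|J|$.
\item\label{R4} For all $\ih\in I$ and $z\in V_\ihb$, at most $n/(MD^3)$ vertices $v\in V$ satisfy $|N^+(v)\cap W_\ih\cap N(z)|<dqw/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Property \ref{R1} fails with probability at most $4^ne^{-2n}$.

In \ref{R2}, the variable $|N^+(X)\cap W_\ih|$ is binomial with mean
\[
w\big(1-(1-q)^{|X|}\big)\geq(1-2\epsilon)qw|X|\geq\epsilon w/2.
\]
So the inequality fails with probability at most $e^{-\epsilon^3w/4}$. By \eqref{eq:q}, there are at most $(eM)^{n/M}$ choices of $X$, and a union bound applies.

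For \ref{R3}, fix $v$ and $\ih$. By independence, both $(|J|-qw)^2$ and $\sn{\one_J-q\one_{W_\ih}}^2$ have expectation at most $qw$. Hence both are at most $(\epsilon qw)^2$ with probability at least $1-2/(\epsilon^2qw)$. In this case Lemma~\ref{lem:norm}(i) gives
\[
\sn{\one_J}\leq\epsilon qw+2q\sqrt\epsilon|V_\ih|\leq\epsilon^{1/3}|J|.
\]
Thus each $v$ fails for some $\ih$ with probability at most $4r/(\epsilon^2qw)\leq1/(4K)$. These events are independent for distinct $v$, so \ref{R3} follows from Chernoff's inequality.

For \ref{R4}, fix $\ih$ and $z$, and let $y:=MD^3$ and $m:=\lceil n/y\rceil$. By \ref{G2} and \eqref{eq:q}, each $v$ satisfies the inequality with probability at most $e^{-dqw/16}\leq(ey)^{-9}$, independently of the others. So $m$ vertices do so with probability at most $\binom nm(ey)^{-9m}\leq(ey)^{-8m}$. This is at most $n^{-4}$, because $y\geq\sqrt n$ or $m\geq\sqrt n$. A union bound over $z$ finishes the proof.
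\end{proof}

For the rest of the paper we fix an outcome that satisfies \ref{R1}--\ref{R4}. We will show that $G'\cup R$ contains every tree in $\cT(n,\Delta)$.

\subsection{Cutting the tree}

In Section~\ref{sec:few} we have to cut a tree whose leaves have been moved, so we work with a slightly larger class of trees. A rooted tree is \emph{tame} if every vertex has at most $2\Delta$ children, of which at most $\Delta$ are not leaves. In a tame tree, for every $h\geq0$,
\begin{equation}\label{eq:ball}
\text{each vertex has at most $4\Delta^h$ descendants within distance $h$.}
\end{equation}

\begin{lemma}\label{lem:cut}
Let $T$ be a tame $n$-vertex tree. There are a set $F\sub E(T)$ and a family $\cQ$ of components of $T-F$ such that
\begin{enumerate}[label={\rm(F\arabic*)}]
\item\label{F1} every vertex is joined to at most $K_0D$ of its children by edges of $F$,
\item\label{F2} the members of $\cQ$ cover at least $(1-\gamma)n$ vertices,
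\item\label{F3} one class of the bipartition of each $Q\in\cQ$ has at most $\gamma|Q|$ vertices, and
\item\label{F4} for each $Q\in\cQ$ with $|Q|>1$, the members of $\cQ$ of order less than $|Q|$ cover at least $|Q|/\gamma$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $b:=\lfloor K_0D/3\rfloor\geq K_0D/4$. If $b\geq2\Delta$, take $F:=E(T)$ and let $\cQ$ consist of all single vertices. So assume that $b<2\Delta$, and let $\theta:=n/\Delta$.

We define a subtree $T_x$ with root $x$ for every vertex $x$, working upwards from the leaves. Suppose that $T_y$ is defined for all children $y$ of $x$. For each $\tau\in\{1,\theta,n\}$, consider all children $y$ with $|T_y|\leq\tau$ and \emph{mark} $b$ of them for which $|T_y|$ is largest, or all of them if there are fewer than $b$. A child may be marked for several $\tau$. Put the edges from $x$ to its marked children into $F$, and let $T_x$ consist of $x$ joined to the trees $T_y$ of its unmarked children. Then \ref{F1} holds, and $T_y$ is a component of $T-F$ for every marked vertex $y$.

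For $\tau\in\{1,\theta,n\}$, let $N_\tau$ be the number of vertices in components of order at most $\tau$, and let
\[
m_\tau(x):=\max\{|T_y|: y\text{ is an unmarked child of $x$ and }|T_y|\leq\tau\},
\]
where $\max\es:=0$. If $m_\tau(x)>0$, then $b$ children of $x$ are roots of components whose orders lie between $m_\tau(x)$ and $\tau$. Therefore
\begin{equation}\label{eq:charge}
\sum_{x\in V(T)}m_\tau(x)\leq N_\tau/b.
\end{equation}
For a component $Q$, let $\cost(Q):=\sum_{x\in V(Q)}m_n(x)$. Let $\cQ$ be the family of components with $\cost(Q)\leq|Q|/(\gamma b)$. It contains all components of order $1$. If $|Q|\leq\tau$, then $m_n$ and $m_\tau$ agree on $Q$. So \eqref{eq:charge} implies that
\begin{equation}\label{eq:cheap}
\text{the members of $\cQ$ of order at most $\tau$ cover at least $(1-\gamma)N_\tau$ vertices.}
\end{equation}
For $\tau=n$ this is \ref{F2}.

We next prove \ref{F3}. Let $Q\in\cQ$. For a vertex $z$ of depth $h\geq1$ in $Q$, let $x_0\dots x_h$ be the path from the root of $Q$ to $z$. The AM--GM inequality gives
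\[
\omega(z):=\sum_{j=0}^{h-1}\frac{m_n(x_j)}{|T_{x_j}|}\geq\sum_{j=0}^{h-1}\frac{|T_{x_{j+1}}|}{|T_{x_j}|}\geq h|Q|^{-1/h}.
\]
A vertex $x$ contributes to $\omega(z)$ for fewer than $|T_x|$ vertices $z$, so $\sum_z\omega(z)\leq\cost(Q)$.

Let $h_0\geq0$ be the least integer with $|Q|\leq8\Delta^{h_0}/\gamma$. By \eqref{eq:ball}, at most $\gamma|Q|/2$ vertices of $Q$ have depth less than $h_0$. If $h>\min\{h_0,k\}$, then \ref{D2} gives $|Q|^{1/h}\leq8hD/\gamma$: we use $|Q|\leq n$ when $h>k$, and $|Q|\leq8\Delta^{h-1}/\gamma$ otherwise. Thus every vertex $z$ of depth more than $\min\{h_0,k\}$ has $\omega(z)\geq\gamma/(8D)$. The number of these vertices is at most
\[
\frac{8D}\gamma\cost(Q)\leq\frac{32|Q|}{\gamma^2K_0}\leq\frac{\gamma|Q|}2.
\]
If $h_0>k$, we would have counted every vertex of $Q$. Hence $h_0\leq k$, and all but at most $\gamma|Q|$ vertices of $Q$ have depth exactly $h_0$. This proves \ref{F3}, and it also shows that
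\begin{equation}\label{eq:Qsize}
|Q|\leq8\Delta^k/\gamma\qquad\text{for all $Q\in\cQ$.}
\end{equation}

It remains to prove \ref{F4}. By \eqref{eq:charge}, at most $n/b$ vertices have an unmarked child. So at least $n/2$ non-root vertices $y$ have $|T_y|=1$. Among the children of this kind of any vertex, at least a $b/(2\Delta)$-fraction is marked. Hence $N_1\geq nb/(4\Delta)\geq\theta/\gamma$, which gives \ref{F4} when $|Q|\leq\theta$.

For the larger components we need a lower bound on $N_\theta$. Call $x$ \emph{big} if $|T_x|>\theta$. By \eqref{eq:charge}, at most $n/(b\theta)\leq\Delta$ vertices have a big unmarked child. The trees $T_x$ of the other big vertices are disjoint, so there are at most $2\Delta$ big vertices in total. Let $j:=\lceil k/2\rceil$. By \eqref{eq:ball}, at most $8\Delta^j$ vertices have a big ancestor within distance $j-1$. Here $\Delta^j\leq n/\log n$, since $j=1$ if $k=1$ and $j\leq2k/3$ otherwise.

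Consider any other vertex $z$ in a component of order more than $\theta$. The root of this component is big. So the ancestors $y$ of $z$ at distances $0,\dots,j-1$ are unmarked children with $|T_y|\leq\theta$ and $z\in V(T_y)$. Counting such pairs $(y,z)$ gives
\[
\frac k2\Big(n-N_\theta-\frac{8n}{\log n}\Big)\leq2\Delta\sum_{x\in V(T)}m_\theta(x)\leq\frac{2\Delta N_\theta}b.
\]
By \ref{D1}, it follows that
\begin{equation}\label{eq:Ntheta}
n-N_\theta\leq\frac{8n}{\log n}+\frac{16nN_\theta}{K_0\Delta^k}.
\end{equation}
Now let $Q\in\cQ$ with $|Q|>\theta$, and suppose that $|Q|>\gamma N_\theta/2$. Then $N_\theta\leq16\Delta^k/\gamma^2$ by \eqref{eq:Qsize}, so \eqref{eq:Ntheta} gives $n-N_\theta\leq\gamma n/4$. But then $|Q|\leq n-N_\theta\leq\gamma N_\theta/2$, a contradiction. Thus $|Q|\leq\gamma N_\theta/2$, and \ref{F4} follows from \eqref{eq:cheap} with $\tau=\theta$.
\end{proof}

\section{Distribution of $V(T)$}\label{sec:dist}

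An \emph{allocation} of a rooted tree is a partition $\{X_\ih\}_{\ih\in I}$ of its vertex set. A child of a vertex in $X_\ih$ \emph{jumps} if it does not lie in $X_\ihb$. The \emph{width} of the allocation is the largest number of jumping children of a vertex.

\begin{lemma}\label{lem:allocate}
Let $T$ be a tame $n$-vertex tree and let $S\sub V(T)$ with $|S|\geq n/100$. Then $T$ has an allocation of width at most $K_0D$ such that $|X_\ih|=|V_\ih|$ and $|X_\ih\cap S|\geq9w$ for all $\ih\in I$.
\end{lemma}
\begin{proof}
Take $F$ and $\cQ$ from Lemma~\ref{lem:cut}. By \ref{F4}, all members of $\cQ$ have order at most $\gamma n$. To \emph{place} a component of $T-F$ at $\ih$ means to add a largest class of its bipartition to $X_\ih$ and the other class to $X_\ihb$. However we place the components, the width is at most $K_0D$ by \ref{F1}.

First place the components outside $\cQ$ arbitrarily. Call $Q\in\cQ$ \emph{rich} if $|V(Q)\cap S|\geq|Q|/200$. By \ref{F2}, the rich components cover at least $n/300$ vertices. Let $u:=n/(2000tr)$. For each $\ih$ in turn, place rich components of total order between $u$ and $2u$ at $\ih$, always taking a largest one that is still unplaced. We call the components used here \emph{early}. By \ref{F3}, we now have
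\[
|X_\ih\cap S|\geq(1/200-\gamma)u\geq9w\qquad\text{for all $\ih\in I$.}
\]
The unplaced rich components cover at least $n/300-4ru\geq n/750$ vertices.

At any later moment, let $\rho_\ih:=|V_\ih|-|X_\ih|$, and let $\rho:=\sum_\ih\rho_\ih$ be the number of unplaced vertices. At present $\rho_\ih\geq n/(tr)-\gamma n-4u\geq\gamma n$, so
\begin{equation}\label{eq:room}
\rho_\ih\geq\gamma\rho\qquad\text{for all $\ih\in I$.}
\end{equation}
Go through the remaining components of order more than $1$ from largest to smallest, and place each at an index $\ih$ for which $\rho_\ih$ is largest. We claim that this preserves \eqref{eq:room}.

Consider the moment before $Q$ is placed at $\ih$. If some early component is smaller than $Q$, then all rich components that are not early are still unplaced, so $\rho\geq n/750$. Otherwise all members of $\cQ$ smaller than $Q$ are unplaced, so $\rho\geq|Q|/\gamma$ by \ref{F4}. In both cases $|Q|\leq\rho/(4r)$. Since $\rho_\ih\geq\rho/(2r)$, the new value of $\rho_\ih$ is at least $\rho/(4r)\geq\gamma\rho$. By \ref{F3}, the new value of $\rho_\ihb$ is at least $\gamma(\rho-|Q|)$. This proves the claim.

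In the end only $\rho$ components of order $1$ are left, and all $\rho_\ih$ are non-negative. Place $\rho_\ih$ of them at each $\ih$.
\end{proof}

\section{Construction of the embedding}\label{sec:embed}

\subsection{Almost spanning trees}

The next lemma embeds a tree according to an allocation that leaves a little room in each cluster. In its applications, $P$ consists of parents of leaves that we attach later.

\begin{lemma}\label{lem:embed}
Let $T'$ be a rooted tree with $\Delta(T')\leq\Delta$, and let $\{X_\ih\}_{\ih\in I}$ be an allocation of $T'$ of width at most $KD$ with $|X_\ih|\leq|V_\ih|-6w$ for all $\ih\in I$. Then there is an embedding $\phi$ of $T'$ into $G'\cup R$ with $\phi(X_\ih)\sub V_\ih\sm(Z_\ih\cup Z'_\ih)$ for all $\ih\in I$.

Suppose in addition that $P\sub V(T')$ has size at most $n/(KD)$, and that $f\colon P\to[0,K^2\Delta/n]$ satisfies $f(P\cap X_\ih)=1$ for all $\ih\in I$. Then we can choose $\phi$ so that the functions $\pi_\ih:=\sum_{x\in P\cap X_\ih}f(x)\one_{\phi(x)}$ have the following properties for all $\ih\in I$.
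\begin{enumerate}[label={\rm(E\arabic*)}]
\item\label{E1} Every $z\in V_\ihb$ satisfies $\pi_\ih(N(z))\geq d/6$.
\item\label{E2} If $U\sub V_\ihb$ and $|U|\geq dw/2$, then the $U$-poor vertices have $\pi_\ih$-weight at most $\epsilon^{1/4}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If no set $P$ is given, let $P:=\es$. A vertex of $T'$ is \emph{special} if it lies in $P$ or has more than $K$ children, and \emph{ordinary} otherwise. There are at most $2n/K$ special vertices.

We colour a vertex \emph{red} if it is the root, if it jumps, or if its parent has at most $K$ children. If $\Delta\geq\sqrt n/K^2$, then we also colour all vertices of $P$ red. All other vertices are \emph{blue}. The edge from a vertex to its parent will be embedded into $R$ if the vertex is red, and into $G'$ if it is blue. Note that the parent of a blue vertex in $X_\ih$ is special and lies in $X_\ihb$.

If $\Delta\geq\sqrt n/K^2$, then $k\leq2$ and $D\geq\min\{\sqrt n,\Delta^3/(2n)\}\geq\sqrt n/(2K^6)$, so that $|P|\leq4K^{12}D$. Hence in every case each vertex has fewer than
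\[
a:=\lceil K^{13}D\rceil
\]
red children.

For each $\ih$, choose disjoint sets $A_\ih,A'_\ih\sub V_\ih\sm(W_\ih\cup W'_\ih\cup Z_\ih\cup Z'_\ih)$ whose sizes exceed by $w$ the numbers of ordinary red and of ordinary blue vertices in $X_\ih$, respectively. The vertices of $X_\ih$ will be embedded into the following sets.
\begin{center}
\begin{tabular}{c|cc}
 & red & blue\\ \hline
special & $W_\ih$ & $W'_\ih$\\
ordinary & $A_\ih$ & $A'_\ih$
\end{tabular}
\end{center}

\medskip\noindent\textbf{Step 1. Removing sets that do not expand.}
Let $s_2:=\lceil8n/(qw)\rceil$. By \eqref{eq:q} and \ref{D3}, we have $s_2\leq n/(\sqrt MD)$, and so $2s_2a<w/4$. For each of the $4r$ sets $Y\in\{W_\ih,A_\ih:\ih\in I\}$, let
\[
(s_Y,a_Y):=\begin{cases}(s_1,\lfloor(1-5\epsilon)qw\rfloor)&\text{if }Y=W_\ih,\\ (s_2,a)&\text{if }Y=A_\ih.\end{cases}
\]
Call a set $Y'\sub Y$ \emph{large} if $Y=W_\ih$ and $|Y\sm Y'|\leq3n/K$, or if $Y=A_\ih$ and $|Y'|\geq w/2$. Every large $Y'\sub Y$ satisfies
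\begin{equation}\label{eq:surplus}
|N^+(X)\cap Y'|>a_Y|X|\qquad\text{for all $X\sub V$ with $s_Y<|X|\leq2s_Y$.}
\end{equation}
For $Y=W_\ih$ this follows from \ref{R2}, since $2\epsilon qws_1\geq2\epsilon^2w>3n/K$. For $Y=A_\ih$ it holds because $N^+(X)$ misses fewer than $w/4$ vertices, by \ref{R1}.

We now use a standard cleaning procedure (compare~\cite{AKS07,BCPS10}). Start with $B:=B_0$ and with $B_Y:=\es$ for all $Y$. As long as there are $Y$ and $X\sub V\sm B$ with $|X|\leq s_Y$ and $|N^+(X)\cap(Y\sm B)|<a_Y|X|$, add $X$ to both $B$ and $B_Y$. At all times $|N^+(B_Y)\cap(Y\sm B)|\leq a_Y|B_Y|$. Up to and including the first moment at which some $|B_Y|$ exceeds $s_Y$, we have $|B_Y|\leq2s_Y$ for all $Y$, and hence
\[
|B|\leq n/(2K)+8rn/\sqrt M\leq n/K.
\]
At such a moment $Y\sm B$ would be large, contradicting \eqref{eq:surplus} for $X=B_Y$. So the procedure stops with $|B|\leq n/K$.

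Let $V':=V\sm B$. During the embedding, a vertex is \emph{free} if it lies in $V'$ and has not been used. Let $Y^\circ$ be the set of free vertices in $Y$. By the table above, $Y^\circ$ will always be large, and each $A'_\ih$ will always have at least $w/2$ free vertices. Let $c_Y$ initially be the constant function $a_Y$ on $V'$. Then $(Y^\circ,c_Y)$ is $s_Y$-good for every $Y$, and we will maintain this.

\medskip\noindent\textbf{Step 2. The embedding algorithm.}
Fix $v_0\in V'$. For $x\in V(T')$, let $v(x)$ denote the image of the parent of $x$, with $v(x):=v_0$ if $x$ is the root. We go through the vertices in a fixed breadth-first order and embed them onto free vertices. Ordinary blue vertices are skipped, because they are embedded together with their parents. Let $x\in X_\ih$ be the current vertex and let $v:=v(x)$.

Suppose that $x$ is red, and let $Y\in\{W_\ih,A_\ih\}$ be its target set. By \eqref{eq:surplus} and Lemma~\ref{lem:extend}, there are at least $c_Y(v)$ vertices $u\in N^+(v)\cap Y^\circ$ for which $(Y^\circ\sm\{u\},c_Y-\one_v)$ is $s_Y$-good. We call them \emph{admissible}. We will embed $x$ onto one of them and decrease $c_Y(v)$ by $1$. At most $a$ red vertices $x'$ have $v(x')=v$, so at present $c_Y(v)>a_Y-a\geq0$. If $x$ is ordinary, let $\phi(x)$ be any admissible vertex. If $x$ is special, let $J_x:=N^+(v)\cap W_\ih$.

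If $x$ is blue and special, let $J_x:=N(v)\cap W'_\ih$ and call the free vertices of $J_x$ \emph{admissible}.

For a special vertex $x$ of either colour,
\begin{equation}\label{eq:Jx}
\sn{\one_{J_x}}\leq\epsilon^{1/3}|J_x|,\quad\text{and all but at most $8\epsilon|J_x|$ vertices of $J_x$ are admissible.}
\end{equation}
If $x$ is red, this follows from \ref{R3} and $a_Y-a\geq(1-6\epsilon)qw$. If $x$ is blue, it follows from \ref{G2} and Lemma~\ref{lem:norm}(i), as at most $3n/K$ vertices of $W'_\ih$ are not free.

Let $U$ be the set of free vertices in $A'_\ihb$, and let $C_x$ be the set of admissible vertices of $J_x$ that are not $U$-poor. By \eqref{eq:Jx} and \ref{G1},
\begin{equation}\label{eq:Cx}
|C_x|\geq(1-2\epsilon^{1/4})|J_x|.
\end{equation}
Choose $\phi(x)\in C_x$ uniformly at random. It has at least $dw/4\geq\Delta$ neighbours in $U$, and we embed the ordinary blue children of $x$ onto distinct such neighbours.

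The algorithm never gets stuck, and so the first assertion of the lemma holds.

\medskip\noindent\textbf{Step 3. The distribution of $\phi(P)$.}
For special $x$, let $\nu_x:=\one_{C_x}/|C_x|$ be the conditional distribution of $\phi(x)$. By \eqref{eq:Jx} and \eqref{eq:Cx}, we have $\sn{\nu_x}\leq\frac32\epsilon^{1/3}$. Besides $\pi_\ih$, consider the function
\[
\pi'_\ih:=\sum_{x\in P\cap X_\ih,\ x\text{ blue}}f(x)\one_{v(x)}
\]
on $V_\ihb$. Both $\pi_\ih$ and $\pi'_\ih$ are combinations of the functions $\one_{\phi(y)}$ for special vertices $y$, with fixed non-negative coefficients whose sum is at most $1$. All these coefficients are at most $K^{-2}$. For $\pi_\ih$ this is clear. For $\pi'_\ih$, recall that $P$ contains blue vertices only if $\Delta<\sqrt n/K^2$, and then each coefficient is at most $\Delta\cdot K^2\Delta/n\leq K^{-2}$. By Lemma~\ref{lem:sample}, with probability at least $1-4r/(\epsilon K)^2\geq1/2$ we have
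\begin{equation}\label{eq:pi}
\sn{\pi_\ih}\leq2\epsilon^{1/3}\quad\text{and}\quad\sn{\pi'_\ih}\leq2\epsilon^{1/3}\qquad\text{for all $\ih\in I$.}
\end{equation}
Moreover, $\sum_{x\in P\cap X_\ih}f(x)^2\leq K^2/(M\log n)$. So by Azuma's inequality, for each $\ih\in I$ and $z\in V_\ihb$,
\begin{equation}\label{eq:azuma}
\pi_\ih(N(z))\geq\sum_{x\in P\cap X_\ih}f(x)\nu_x(N(z))-\epsilon
\end{equation}
with probability at least $1-n^{-2}$. Fix an outcome in which \eqref{eq:pi} and all the inequalities \eqref{eq:azuma} hold. Then \ref{E2} follows from \ref{G1}.

To verify \ref{E1}, fix $z\in V_\ihb$ and call $x\in P\cap X_\ih$ \emph{bad} if $|J_x\cap N(z)|<d|J_x|/5$. If $x$ is bad and red, then $v(x)$ is one of the vertices counted in \ref{R4}. As $\Delta\leq4D^2$ by \ref{D3}, the bad red vertices have $f$-weight at most
\[
\frac n{MD^3}\cdot a\cdot\frac{K^2\Delta}n\leq\frac{8K^{15}}M\leq\epsilon.
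\]
If $x$ is bad and blue, then $v(x)$ is $(N(z)\cap W'_\ih)$-poor by \ref{G2}. Applying \ref{G1} to $\pi'_\ih$ shows that the bad blue vertices have $f$-weight at most $\epsilon^{1/4}$. Every other $x\in P\cap X_\ih$ satisfies $\nu_x(N(z))\geq d/5-2\epsilon^{1/4}$ by \eqref{eq:Cx}. Hence \eqref{eq:azuma} gives
\[
\pi_\ih(N(z))\geq(1-2\epsilon^{1/4})(d/5-2\epsilon^{1/4})-\epsilon\geq d/6.\qedhere
\]
\end{proof}

\subsection{Trees with many heavy leaves}\label{sec:heavy}

Fix $T\in\cT(n,\Delta)$ and root it at a vertex of degree $1$. Let $\ell(x)$ be the number of children of $x$ that are leaves, and let $\ell_0:=\lceil KD\rceil$. A leaf is \emph{heavy} if its parent $x$ has $\ell(x)\geq\ell_0$, and \emph{light} otherwise. (A similar distinction is made in~\cite{JK20}.)

Suppose that the set $S$ of heavy leaves has size at least $n/100$. Let $P$ be the set of their parents, so $|P|\leq n/(KD)$. Take an allocation from Lemma~\ref{lem:allocate}. At most $|P|K_0D\leq w$ vertices of $S$ jump. So for each $\ih$ we can choose a set $L_\ih\sub X_\ih\cap S$ of $6w$ leaves whose parents lie in $X_\ihb$. Let $L:=\bigcup_\ih L_\ih$. For $x\in P$, let $f(x)$ be the number of children of $x$ in $L$ divided by $6w$. Then $f(x)\leq K^2\Delta/n$, and $f(P\cap X_\ih)=1$ for all $\ih$. Let $\phi$ be the embedding of $T-L$ given by Lemma~\ref{lem:embed}.

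Fix $\ih\in I$. The set $U_\ih$ of unused vertices in $V_\ih$ has size $6w$ and contains $Z_\ih$. Join $y\in L_\ih$ to $u\in U_\ih$ if $u$ is adjacent in $G'$ to the image of the parent of $y$. In this bipartite graph all degrees in $L_\ih$ are at least $dw/2$ by \ref{G2}, and all degrees in $U_\ih$ are at least $dw$ by \ref{E1}. If it has no perfect matching, then Lemma~\ref{lem:Hall} gives sets $L'\sub L_\ih$ and $U'\sub U_\ih$ of size more than $dw/2$ with no edge between them. The parents of $L'$ then have $U'$-poor images, so \ref{E2} gives $|L'|\leq6w\epsilon^{1/4}$, a contradiction. The perfect matchings for all $\ih\in I$ extend $\phi$ to an embedding of~$T$.

\section{Trees with few heavy leaves}\label{sec:few}

We may now assume that $T$ has fewer than $n/100$ heavy leaves. As in \cite{JK20,Kri10,KKS17}, we use either the remaining leaves or bare paths.

\medskip\noindent\textbf{CASE A.} $T$ has at least $3n/100$ light leaves.

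\smallskip
Let $m:=\lceil n/(100\ell_0)\rceil$. Since $\ell_0=o(n)$ by \ref{D3}, we have $n/100\leq m\ell_0\leq3n/200$. The light leaves have at least $m$ distinct parents. Let $P$ consist of $m$ of these parents with the largest values of $\ell(x)$, and let $\ell:=\min_{x\in P}\ell(x)$. Form a set $L$ by choosing $\min\{\ell(x),\ell\}$ leaf children of every parent $x$ of a light leaf. Thus every vertex has at most $\ell$ children in $L$, and every vertex of $P$ has exactly $\ell$. All light leaves outside $L$ have their parent in $P$, so $|L|\geq3n/100-m\ell_0\geq m\ell_0$. Fix $S\sub L$ with $|S|=m\ell_0$.

We claim that $V(T)$ has a partition $\{X_\ih\}_{\ih\in I}$ that induces an allocation of $T-L$ of width at most $KD$ and satisfies
\begin{equation}\label{eq:light}
|X_\ih|=|V_\ih|,\qquad|X_\ih\cap S|\geq6w,\qquad|X_\ih\cap P|\geq w/\ell_0\qquad\text{for all $\ih\in I$.}
\end{equation}
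If $\Delta<\ell_0$, then the condition on the width is automatic. Such a partition then exists because $S$ and $P$ are disjoint, $|S|\geq12rw$, $|P|\geq2r\lceil w/\ell_0\rceil$ and $|V_\ih|\geq7w$.

Suppose that $\Delta\geq\ell_0$. Let $T^*$ arise from $T$ by detaching the leaves in $S$ and attaching $\ell_0$ of them to each vertex of $P$. Then $T^*$ is tame and contains $T-L$. Apply Lemma~\ref{lem:allocate} to $T^*$ and $S$. At most $mK_0D\leq w$ vertices of $S$ jump in $T^*$. So at least $8w$ vertices of $X_\ihb\cap S$ have their $T^*$-parent in $X_\ih\cap P$, which gives \eqref{eq:light}. This proves the claim.

For $x\in P\cap X_\ih$, let $f(x):=1/|P\cap X_\ih|$. Then $f(x)\leq\ell_0/w\leq K^2\Delta/n$ by \ref{D3}, and $|P|\leq n/(KD)$. Let $\phi$ be the embedding of $T-L$ given by Lemma~\ref{lem:embed}, and let $U$ be the set of all unused vertices. Join $y\in L$ to $u\in U$ if $u$ is adjacent in $G'\cup R$ to the image of the parent of $y$. As $U$ contains all the sets $Z_\ih$, all degrees in $L$ are at least $dw/2$. By \ref{E1} and \eqref{eq:light}, every $u\in U$ has at least $dw/(6\ell_0)$ neighbours in $\phi(P)$. So all degrees in $U$ are at least $\ell dw/(6\ell_0)$.

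Suppose that there is no perfect matching, and take $L'$ and $U'$ from Lemma~\ref{lem:Hall}. The set $X$ of images of parents of $L'$ has size at least $|L'|/\ell$. Hence
\[
|X||U'|\geq\frac{dw}{2\ell}\cdot\frac{\ell dw}{6\ell_0}=\frac{d^2w^2}{12\ell_0}\geq\frac{4n^2}{MD}=\frac{2n}q.
\]
By \ref{R1}, some edge of $R$ joins $X$ to $U'$, a contradiction. So a perfect matching exists, and it extends $\phi$ to an embedding of $T$.

\medskip\noindent\textbf{CASE B.} $T$ has fewer than $3n/100$ light leaves.

\smallskip
Now $T$ has at most $n/20$ vertices of degree $1$. By Lemma~\ref{lem:bare}, it has at least $n/25$ disjoint bare paths $y_0y_1\dots y_6$. Since the root has degree $1$, each $y_j$ has exactly one child, and we may assume that this child is $y_{j+1}$ for $j\leq5$. Let $S$ consist of the vertices $y_1,\dots,y_6$ of all these paths, and take an allocation from Lemma~\ref{lem:allocate}.

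Exchanging vertices of $S$ between the parts affects only edges whose upper end has a single child, so it keeps the width at most $K_0D$. Each part contains at least $9w$ vertices of $S$, and $3rw\leq n/25$. We may therefore assume that for each $i\in[r]$ there is a family $\mathcal P_i$ of $3w$ of the paths with
\[
y_1,y_3,y_5\in X_{(i,1)}\qquad\text{and}\qquad y_2,y_4,y_6\in X_{(i,2)}.
\]
In each of these paths, delete $y_2,\dots,y_5$ and add the edge $y_1y_6$. This removes $6w$ vertices from each part and gives a tree $T'$ to which the first assertion of Lemma~\ref{lem:embed} applies. Let $\phi$ be the resulting embedding. The set $U_\ih$ of unused vertices in $V_\ih$ has size $6w$ and contains $Z_\ih\cup Z'_\ih$.

Fix $i\in[r]$. Let $S_1$ and $S_6$ be the sets of images of the vertices $y_1$ and $y_6$ of the paths in $\mathcal P_i$. By regularity, the set $E_2$ of $S_1$-poor vertices in $U_{(i,2)}$ and the set $E_1$ of $S_6$-poor vertices in $U_{(i,1)}$ both have size at most $\epsilon tw/\mu\leq dw/4$. Split $U_{(i,2)}$ into $S_2,S_4$ and $U_{(i,1)}$ into $S_3,S_5$, all of size $3w$, such that
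\[
S_2\supseteq Z_{(i,2)}\sm E_2,\qquad S_4\supseteq Z'_{(i,2)}\cup E_2,\qquad S_5\supseteq Z_{(i,1)}\sm E_1,\qquad S_3\supseteq Z'_{(i,1)}\cup E_1.
\]
For each $j\in[5]$, the graph $G'[S_j,S_{j+1}]$ is $(\sqrt\epsilon,d)$-regular. By \ref{G2} and the choice of $E_1$ and $E_2$, it has minimum degree at least $dw/2$.

As in~\cite{KKS17}, we turn the required paths into cycles. In the union of these five graphs, identify $\phi(y_1)$ with $\phi(y_6)$ for every path in $\mathcal P_i$, and apply Lemma~\ref{lem:blowup}. The resulting cycles correspond to $3w$ disjoint paths of length $5$ in $G'$, each of which joins a vertex $\phi(y_1)$ to its partner $\phi(y_6)$ through unused vertices. Doing this for every $i\in[r]$ gives an embedding of $T$ into $G'\cup R$.

\medskip
The tree $T\in\cT(n,\Delta)$ was arbitrary, and the properties \ref{R1}--\ref{R4} do not depend on it. Theorem~\ref{thm:main} therefore follows from Lemma~\ref{lem:R}.\qed

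\begin{thebibliography}{99}

\bibitem{AKS07} N.~Alon, M.~Krivelevich and B.~Sudakov, \emph{Embedding nearly-spanning bounded degree trees}, Combinatorica \textbf{27} (2007), 629--644.

\bibitem{BCPS10} J.~Balogh, B.~Csaba, M.~Pei and W.~Samotij, \emph{Large bounded degree trees in expanding graphs}, Electron. J. Combin. \textbf{17} (2010), Research Paper 6.

\bibitem{BFM03} T.~Bohman, A.~Frieze and R.~Martin, \emph{How many random edges make a dense graph Hamiltonian?}, Random Structures Algorithms \textbf{22} (2003), 33--42.

\bibitem{BHKMPP19} J.~B\"ottcher, J.~Han, Y.~Kohayakawa, R.~Montgomery, O.~Parczyk and Y.~Person, \emph{Universality for bounded degree spanning trees in randomly perturbed graphs}, Random Structures Algorithms \textbf{55} (2019), 854--864.

\bibitem{CGW89} F.~R.~K.~Chung, R.~L.~Graham and R.~M.~Wilson, \emph{Quasi-random graphs}, Combinatorica \textbf{9} (1989), 345--362.

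\bibitem{CLZ26} A.~Cohen Antonir, L.~Lichev and M.~Zhukovskii, \emph{Universality in random graphs via optimal linking systems: trees and beyond}, arXiv:2608.06358.

\bibitem{Dir52} G.~A.~Dirac, \emph{Some theorems on abstract graphs}, Proc. London Math. Soc. (3) \textbf{2} (1952), 69--81.

\bibitem{FFP88} P.~Feldman, J.~Friedman and N.~Pippenger, \emph{Wide-sense nonblocking networks}, SIAM J. Discrete Math. \textbf{1} (1988), 158--173.

\bibitem{FP87} J.~Friedman and N.~Pippenger, \emph{Expanding graphs contain all small trees}, Combinatorica \textbf{7} (1987), 71--76.

\bibitem{HHPWWY} J.~Han, J.~Hu, L.~Ping, G.~Wang, Y.~Wang and D.~Yang, \emph{Spanning trees in graphs without large bipartite holes}, arXiv:2302.03966.

\bibitem{Hax01} P.~E.~Haxell, \emph{Tree embeddings}, J. Graph Theory \textbf{36} (2001), 121--130.

\bibitem{JLR00} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski, \emph{Random graphs}, Wiley-Interscience, New York, 2000.

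\bibitem{JK20} F.~Joos and J.~Kim, \emph{Spanning trees in randomly perturbed graphs}, Random Structures Algorithms \textbf{56} (2020), 169--219. Statement numbers refer to arXiv:1803.04958.

\bibitem{KSS97} J.~Koml\'os, G.~N.~S\'ark\"ozy and E.~Szemer\'edi, \emph{Blow-up lemma}, Combinatorica \textbf{17} (1997), 109--123.

\bibitem{KSS01} J.~Koml\'os, G.~N.~S\'ark\"ozy and E.~Szemer\'edi, \emph{Spanning trees in dense graphs}, Combin. Probab. Comput. \textbf{10} (2001), 397--416.

\bibitem{Kri10} M.~Krivelevich, \emph{Embedding spanning trees in random graphs}, SIAM J. Discrete Math. \textbf{24} (2010), 1495--1500.

\bibitem{KKS17} M.~Krivelevich, M.~Kwan and B.~Sudakov, \emph{Bounded-degree spanning trees in randomly perturbed graphs}, SIAM J. Discrete Math. \textbf{31} (2017), 155--171.

\bibitem{Mon19} R.~Montgomery, \emph{Spanning trees in random graphs}, Adv. Math. \textbf{356} (2019), 106793.

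\bibitem{MP} P.~Morawski and K.~Petrova, \emph{Randomly perturbed digraphs also have bounded-degree spanning trees}, arXiv:2306.14648.

\end{thebibliography}

\end{document}
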